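\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\KK}{\mathcal{K}_{3,3}^3}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{The Hefetz--Keevash theorem via the links of one clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\KK$ be the $3$-graph formed from two disjoint edges by covering each of the nine pairs between them with a further edge, using a new vertex each time. Hefetz and Keevash proved that, for large $n$, the balanced complete $5$-partite $3$-graph is the only $\KK$-free $3$-graph of maximum size on $n$ vertices. We give a short, self-contained proof. A lagrangian estimate supplies one copy of $K_5^3$, and the five parts are then recovered by counting edges at the vertices of this copy.
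\end{abstract}

\section{Introduction}
\label{sec::intro}

For a $3$-graph $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $3$-graph with $n$ vertices.%
\footnote{The edges of a \emph{$3$-graph} are $3$-element sets of vertices. It is \emph{$F$-free} if none of its subgraphs, induced or otherwise, is a copy of $F$.}
Exact values are rare, and are usually obtained by first determining the approximate structure of all nearly extremal examples; see the survey \cite{K}.

This paper concerns the $3$-graph $\KK$ on $15$ vertices whose edges are $\{x_1,x_2,x_3\}$, $\{y_1,y_2,y_3\}$ and the nine triples $\{x_i,y_j,z_{ij}\}$ with $1 \le i,j \le 3$. Call a $3$-graph \emph{$5$-partite} if its vertices can be split into five parts so that no edge has two vertices in one part. Let $T_5^3(n)$ be the complete $5$-partite $3$-graph on $n$ vertices whose part sizes differ by at most one, and let $t_5^3(n)$ be its number of edges. We give a new proof of the following theorem of Hefetz and Keevash \cite{HK}.

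\begin{theorem} \label{th::main}
For all sufficiently large $n$ we have $\ex(n,\KK) = t_5^3(n)$, and every $\KK$-free $3$-graph with $n$ vertices and $t_5^3(n)$ edges is isomorphic to $T_5^3(n)$.
\end{theorem}

The proof in \cite{HK} classifies intersecting families in order to bound their lagrangians. It then derives a stability theorem from the hypergraph removal lemma and a symmetrization process, which has to be run forwards and then undone. Both halves have since been shortened. Jiang, Peng and Wu \cite{JPW} obtained the lagrangian bound by compression. General theorems for passing from such a bound to an exact result were proved by Brandt, Irwin and Jiang \cite{BIJ} and by Norin and Yepremyan \cite{NY}. The shortest treatment of stability that we know is that of Liu, Mubayi and Reiher \cite{LMR}, who combine symmetrization with a condition called vertex-extendability; see also Hou, Liu and Zhao \cite{HLZ}. These approaches all transform a nearly extremal $3$-graph into a blow-up, and must then carry the structure of the blow-up back to the original.

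Our proof has no such step, and uses neither compression nor the removal lemma. We need lagrangians only to find a single copy of $K_5^3$, the complete $3$-graph on five vertices. For a $3$-graph $H$ and real weights $w = (w_v)_{v \in V(H)}$, put
\[ p_H(w) = \sum_{e \in E(H)} \prod_{v \in e} w_v. \]
An \emph{assignment} is a choice of non-negative weights with sum $1$. The \emph{lagrangian} $\lambda(H)$ is the maximum of $p_H$ over all assignments, and an assignment attaining it is \emph{optimal}. We say that $H$ is \emph{intersecting} if it has no two disjoint edges. The next statement is a form of the lagrangian theorem of \cite{HK,JPW}; we prove it by adding up Lagrange multiplier equations.

\begin{theorem} \label{th::int}
Every intersecting $3$-graph $H$ with $\lambda(H) > 3/40$ contains $K_5^3$.
\end{theorem}

The main new step is Lemma~\ref{lem::sizes}. Given a suitable copy of $K_5^3$ in a $\KK$-free $3$-graph of large minimum degree, we sort the vertices by their neighbours in the copy. One quadratic inequality then shows that five of the resulting classes have about $n/5$ vertices each, and these classes induce a $5$-partite $3$-graph for an immediate reason.

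Several ingredients come from earlier work. The reduction to intersecting families, the use of pairs of large codegree and the final deletion of vertices of small degree all appear in \cite{HK}, where Lagrange equations are also summed for two particular $3$-graphs. Counting in the links of a fixed clique was used by de Caen and F\"uredi \cite{dCF} for the Fano plane, and by Liu, Ren and Wang \cite{LRW} for the generalized triangle. Our placement of the leftover vertices is in the spirit of vertex-extendability \cite{LMR}. No result from these papers is assumed.

We write $[m] = \{1,\dots,m\}$, and $H[S]$ for the subgraph of $H$ induced by $S$. The \emph{degree} of a vertex and the \emph{codegree} of a pair are the numbers of edges containing them. A $3$-graph \emph{covers pairs} if every pair of its vertices has positive codegree. The \emph{support} of an assignment is the set of vertices of positive weight, and $\partial_v$ denotes differentiation with respect to $w_v$.

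Section~\ref{sec::opt} recalls two facts about optimal assignments, from which we deduce Theorem~\ref{th::int} in Section~\ref{sec::int}. In Section~\ref{sec::turan} we show that large minimum degree forces a $\KK$-free $3$-graph to be $5$-partite, and derive Theorem~\ref{th::main}. We close with some remarks in Section~\ref{sec::remarks}.

\section{Properties of optimal assignments}
\label{sec::opt}

The following lemma is due to Frankl and R\"odl \cite{FR}. We include its short proof.

\begin{lemma} \label{lem::opt}
Let $w$ be an optimal assignment for a $3$-graph $H$ whose support $S$ is as small as possible. Then $\lambda(H[S]) = \lambda(H)$, and
\begin{enumerate}[(i)]
\item $\partial_v p_H(w) = 3\lambda(H)$ for every $v \in S$,
\item $H[S]$ covers pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because only edges inside $S$ contribute to $p_H(w)$. Moving a little weight between two vertices of $S$ cannot increase $p_H$, so the derivatives $\partial_v p_H(w)$ with $v \in S$ are equal. Since $\sum_v w_v \partial_v p_H(w) = 3p_H(w)$, this gives (i). If no edge of $H[S]$ contains both of $u,v \in S$, then $p_H$ is an affine function of the weight moved from $u$ to $v$, with slope zero by (i). Moving all the weight of $u$ gives an optimal assignment with smaller support. This contradiction proves (ii).
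\end{proof}

\section{Lagrangians of intersecting $3$-graphs}
\label{sec::int}

The argument depends only on the size of the support and on whether some pair has codegree at least four.

\begin{proof}[Proof of Theorem~\ref{th::int}]
Let $H$ be intersecting with no copy of $K_5^3$, and write $\lambda = \lambda(H)$ and $p = p_H$. We show that $\lambda \le 3/40$. By Lemma~\ref{lem::opt} we may assume that $V(H) = [m]$, that $H$ covers pairs, and that some optimal assignment $w$ satisfies $\partial_v p(w) = 3\lambda$ for all $v \in [m]$.

Suppose first that $m \le 5$. After adding vertices of weight zero and relabelling, $H$ is a $3$-graph on $[5]$ in which $\{1,2,3\}$ is not an edge. With $t = w_1+w_2+w_3$ we have
\[ \lambda \le t\,\frac{(1-t)^2}{4} + (1-t)\,\frac{t^2}{3} = \frac{t(1-t)}{4} + \frac{t^2(1-t)}{12} \le \frac{1}{16} + \frac{1}{81} < \frac{3}{40}. \]

Next suppose that $m \ge 6$ and all codegrees are at most $3$. In $\sum_v \partial_v p(w)$, the coefficient of $w_iw_j$ is the codegree of $\{i,j\}$. Hence
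\[ 3m\lambda \le 3 \sum_{i<j} w_iw_j \le \frac32 \Big(1 - \frac1m\Big), \qquad \text{so} \qquad \lambda \le \frac{m-1}{2m^2} \le \frac{5}{72} < \frac{3}{40}. \]

Finally, suppose that $m \ge 6$ and that $\{1,2\}$, say, has codegree at least $4$. Put $s = w_1+w_2$. A triple avoiding $\{1,2\}$ cannot meet four edges through $\{1,2\}$, so every edge contains $1$ or $2$. Therefore $\lambda \le w_1 \partial_1 p(w) + w_2 \partial_2 p(w) = 3\lambda s$, and $s \ge 1/3$. Moreover, there is no pair $i,j \ge 3$ for which both $\{1,i,j\}$ and $\{2,i,j\}$ are edges. Indeed, as $m \ge 6$ there is a pair disjoint from $\{1,2,i,j\}$. An edge covering it has third vertex $1$ or $2$, and so misses one of those two triples. It follows that
\[ 6\lambda = \partial_1 p(w) + \partial_2 p(w) \le s(1-s) + \sum_{3 \le i<j} w_iw_j \le s(1-s) + \frac{(1-s)^2}{2} = \frac{1-s^2}{2} \le \frac49 . \]
Thus $\lambda \le 2/27 < 3/40$.
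\end{proof}

\section{The Tur\'an problem for $\KK$}
\label{sec::turan}

We begin with three facts about the construction. First, $T_5^3(n)$ is $\KK$-free, since any two of the six vertices $x_i,y_j$ lie in a common edge and so would need different parts. Second, for $n \ge 5$ it is the unique largest $5$-partite $3$-graph on $n$ vertices. Indeed, a largest one is complete $5$-partite with at least three non-empty parts, and if two parts had sizes $p \ge q+2$, then moving a vertex from the larger to the smaller would gain $(p-q-1)(n-p-q) > 0$ edges. Third, deleting a vertex from a largest part shows that
\[ t_5^3(n) - t_5^3(n-1) = \tfrac{6}{25} n^2 + O(n). \]

\subsection{Degree stability}

We will deduce Theorem~\ref{th::main} from the following statement, which is known from the general theory in \cite{HLZ,LMR}. Here we prove it directly.

\begin{theorem} \label{th::degree}
There are $\eps > 0$ and $n_0$ such that every $\KK$-free $3$-graph with $n \ge n_0$ vertices and minimum degree at least $(\frac{6}{25} - \eps)n^2$ is $5$-partite.
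\end{theorem}

If this fails, there is a sequence of $\KK$-free $3$-graphs $G$, none of them $5$-partite, with $n \to \infty$ vertices and minimum degree at least $(\frac{6}{25} - o(1))n^2$. We consider a member $G$ of this sequence with $n$ large. All $o(\cdot)$ terms refer to the sequence, and are uniform in the vertices and edges under discussion. Note that $e(G) \ge (\frac{2}{25} - o(1))n^3$.

Call two distinct vertices \emph{neighbours} if their codegree in $G$ is at least $13$. Let $N(v)$ be the set of neighbours of $v$, and for an edge $e$ let $N(e) = \bigcap_{v \in e} N(v)$. At most $12n$ of the edges at $v$ contain another vertex outside $N(v)$. Hence, for every vertex $v$,
\begin{equation} \label{eq::link}
\text{at least $\big(\tfrac{6}{25} - o(1)\big)n^2$ pairs inside $N(v)$ form an edge with $v$.}
\end{equation}
The absence of $\KK$ is used only through the next observation.

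\begin{observation} \label{obs::key}
If $e$ is an edge of $G$, then $N(e)$ contains no edge of $G$.
\end{observation}

\begin{proof}
Suppose that $e = \{x_1,x_2,x_3\}$ and that $\{y_1,y_2,y_3\} \subseteq N(e)$ is an edge, necessarily disjoint from $e$. Choose vertices $z_{ij}$ one at a time so that $\{x_i,y_j,z_{ij}\}$ is an edge. Each has at least $13$ candidates, and must avoid the other four vertices of the two edges and at most eight earlier choices. So we can complete a copy of $\KK$, a contradiction.
\end{proof}

Our first task is to find the clique.

\begin{lemma} \label{lem::clique}
There is a set $K = \{v_1,\dots,v_5\}$ of pairwise neighbours that spans a $K_5^3$ in $G$.
\end{lemma}

\begin{proof}
Let $H$ consist of the edges of $G$ whose three vertices are pairwise neighbours. This omits at most $12\binom{n}{2}$ edges, so the uniform assignment gives $\lambda(H) \ge \frac{2}{25} - o(1) > \frac{3}{40}$. By Lemma~\ref{lem::opt} there is a set $S$ such that $\lambda(H[S]) = \lambda(H)$ and $H[S]$ covers pairs. Any two vertices of $S$ are then neighbours, so $H[S]$ is intersecting by Observation~\ref{obs::key}. By Theorem~\ref{th::int} it contains $K_5^3$.
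\end{proof}

Fix such a set $K$, and define disjoint sets
\[ A_0 = \{x : K \subseteq N(x)\} \qquad \text{and} \qquad A_i = \{x : N(x) \cap K = K \sm \{v_i\}\} \quad \text{for } i \in [5]. \]
We call $A_1,\dots,A_5$ the \emph{classes}, and write $A$ for their union. Note that $v_i \in A_i$. For distinct $i,j \in [5]$, each vertex of $A_0 \cup A_i \cup A_j$ is a neighbour of all three vertices of the edge $K \sm \{v_i,v_j\}$. By Observation~\ref{obs::key},
\begin{equation} \label{eq::empty}
\text{no edge of $G$ lies inside $A_0 \cup A_i \cup A_j$.}
\end{equation}
In particular, every edge of $G[A]$ meets three different classes. The next lemma shows that $A$ contains almost all the vertices.

\begin{lemma} \label{lem::sizes}
$|A_i| = (\frac15 + o(1))n$ for each $i \in [5]$.
\end{lemma}

\begin{proof}
Write $a_i = |A_i|/n$, $a = |A|/n$ and $s_i = |N(v_i)|/n$. Vertices outside $A_0 \cup A$ have at most three neighbours in $K$, so
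\begin{equation} \label{eq::upper}
s_1 + \dots + s_5 \le 3 + 2a_0 + a.
\end{equation}

For a lower bound on $s_i$ we count ordered pairs in $N(v_i) \times N(v_i)$. By \eqref{eq::link}, at least $(\frac{12}{25} - o(1))n^2$ of them form an edge with $v_i$. By \eqref{eq::empty}, none of these lies in
\[ \bigcup_{j \in [5] \sm \{i\}} (A_0 \cup A_j) \times (A_0 \cup A_j). \]
This union is a subset of $N(v_i) \times N(v_i)$, and its size divided by $n^2$ is
\[ a_0^2 + 2a_0(a-a_i) + \sum_{j \in [5] \sm \{i\}} a_j^2 \ \ge\ a_0^2 + a_0(a-a_i) + \frac{(a-a_i)^2}{4} \ =\ c_i^2, \]
where $c_i := a_0 + (a-a_i)/2 \in [0,1]$. Consequently
\[ s_i^2 \ge \frac{12}{25} + c_i^2 - o(1) = \Big(\frac35 + \frac{c_i}{2}\Big)^2 + \frac34 \Big(c_i - \frac25\Big)^2 - o(1). \]
Move the first square to the left and divide by $s_i + \frac35 + \frac{c_i}{2}$, which lies between $\frac35$ and $3$. We obtain
\[ s_i \ge \frac35 + \frac{c_i}{2} + \frac14 \Big(c_i - \frac25\Big)^2 - o(1). \]
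Now sum over $i \in [5]$, using $\sum_i c_i = 5a_0 + 2a$, and compare with \eqref{eq::upper}. The terms $3 + 2a_0 + a$ cancel, leaving
\[ \frac{a_0}{2} + \frac14 \sum_{i=1}^5 \Big(c_i - \frac25\Big)^2 \le o(1). \]
Hence $a_0 = o(1)$ and $a - a_i = \frac45 + o(1)$ for each $i \in [5]$. Adding these five equations gives $a = 1 + o(1)$, and so $a_i = \frac15 + o(1)$.
\end{proof}

It remains to place the $o(n)$ vertices outside $A$. For this we restate Observation~\ref{obs::key} in terms of the classes.

\begin{lemma} \label{lem::two}
For each edge $e$ of $G$, at most two classes contain $n/30$ or more vertices of $N(e)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem::sizes}, there are $(\frac{2}{25} + o(1))n^3$ triples meeting three different classes, and $G[A]$ has at least $(\frac{2}{25} - o(1))n^3$ edges. All these edges are such triples, so only $o(n^3)$ of the triples are non-edges. Any three sets of size at least $n/30$ taken from different classes therefore span an edge. The lemma follows from Observation~\ref{obs::key}.
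\end{proof}

For any vertex $v$ of $G$, let $L(v)$ be the graph on $N(v) \cap A$ whose edges are the pairs that form an edge of $G$ with $v$. By \eqref{eq::link} and Lemma~\ref{lem::sizes}, it has at least $(\frac{6}{25} - o(1))n^2$ edges. For $k \in [5]$, say that $v$ has \emph{type $k$} if every edge of $L(v)$ joins two different classes, neither of which is $A_k$. By \eqref{eq::empty}, all vertices of $A_k$ have type $k$.

If $v$ has type $k$, then $L(v)$ lies in the complete $4$-partite graph on the other four classes. That graph has $(\frac{6}{25} + o(1))n^2$ edges, so $L(v)$ misses only $o(n^2)$ of them. Each vertex of those classes that is not in $N(v)$ lies in $(\frac35 + o(1))n$ of the missing edges. Therefore
\begin{equation} \label{eq::type}
\text{if $v$ has type $k$, then $|A_j \sm N(v)| = o(n)$ for all $j \in [5] \sm \{k\}$.}
\end{equation}

\begin{lemma} \label{lem::type}
Every vertex $v$ of $G$ has a type.
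\end{lemma}

\begin{proof}
At least four classes contain $n/25$ or more neighbours of $v$. Otherwise $L(v)$ would have at most $(\frac{17}{25} + o(1))n$ vertices, which is too few, as $\frac12 (\frac{17}{25})^2 < \frac{6}{25}$. So we can choose $k \in [5]$ such that $|A_j \cap N(v)| \ge n/25$ for all $j \in [5] \sm \{k\}$.

Let $xy$ be an edge of $L(v)$, with $x \in A_p$ and $y \in A_q$, and put $e = \{v,x,y\}$. For each $j \in [5] \sm \{k,p,q\}$, applying \eqref{eq::type} to $x$ and $y$ gives $|A_j \cap N(e)| \ge n/25 - o(n) \ge n/30$. By Lemma~\ref{lem::two} there are at most two such $j$, so $k,p,q$ are distinct. Thus $v$ has type $k$.
\end{proof}

Fix a type for each vertex. If the vertices of some edge $e$ had at most two different types, then by \eqref{eq::type} the set $N(e)$ would contain all but $o(n)$ vertices from each of three classes, contrary to Lemma~\ref{lem::two}. So the types split the vertices into five parts with no edge having two vertices in one part. This contradicts the choice of $G$, and Theorem~\ref{th::degree} is proved. \qed

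\subsection{Proof of Theorem~\ref{th::main}}

Take $\eps$ and $n_0$ from Theorem~\ref{th::degree}. By increasing $n_0$ we may assume that $n_0 \ge 5$ and
\[ t_5^3(m) - t_5^3(m-1) \ge \big(\tfrac{6}{25} - \eps\big)m^2 + 1 \qquad \text{for all } m \ge n_0. \]
Let $G$ be a $\KK$-free $3$-graph with $n > n_0 + n_0^3$ vertices and at least $t_5^3(n)$ edges. Since $T_5^3(n)$ is $\KK$-free, it is enough to show that $G \cong T_5^3(n)$.

Starting from $G$, repeat the following step for as long as possible: if the current $3$-graph has $m > n_0$ vertices and one of them has degree less than $(\frac{6}{25} - \eps)m^2$, delete that vertex. Each step raises the difference between the number of edges and $t_5^3(m)$ by at least one. So if the final $3$-graph $G'$ has $m$ vertices, then
\[ e(G') \ge t_5^3(m) + n - m. \]
We cannot have $m = n_0$, as this would give $e(G') > n_0^3$. Hence $G'$ satisfies the hypothesis of Theorem~\ref{th::degree}, and is $5$-partite. Then $e(G') \le t_5^3(m)$, which forces $m = n$. Thus $G$ itself is $5$-partite with at least $t_5^3(n)$ edges, and so $G \cong T_5^3(n)$. \qed

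\section{Concluding remarks and open problems}
\label{sec::remarks}

Theorem~\ref{th::int} also recovers the second theorem of \cite{HK}. An intersecting $3$-graph that contains $K_5^3$ has no further edge, since any other triple misses one of the ten. So, apart from isolated vertices, every intersecting $3$-graph other than $K_5^3$ has lagrangian at most $3/40$, which is less than $\lambda(K_5^3) - 10^{-3} = 0.079$.

We have not tried to optimise Theorem~\ref{th::degree}, and it would be interesting to know the best value of $\eps$. Take a set $X$ of $\lfloor n/3 \rfloor$ vertices, and let the edges be all triples with exactly one vertex in $X$. This $3$-graph is $\KK$-free, because two disjoint edges contain two vertices of $X$, and these have codegree zero. It has minimum degree $(\frac29 + o(1))n^2$ and is not $5$-partite for large $n$, so $\eps \le \frac{6}{25} - \frac29 = \frac{4}{225}$. The corresponding problem for the generalized triangle was solved in \cite{LRW}.

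For $r \ge 4$, Bene Watts, Norin and Yepremyan \cite{BNY} proved the conjecture of Hefetz and Keevash that the $r$-uniform version of this last construction is extremal for the $r$-uniform analogue of $\KK$. We do not know whether their structural result can likewise be obtained by counting at the vertices of one bounded subgraph.

\end{document}
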